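\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\all}{\mathrm{all}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{\bf Probability of Vacuum Stability in Type IIB Models\\ with Arbitrarily Many K\"ahler Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the probability of a positive definite mass matrix depends on the number $N$ of K\"ahler moduli in the Swiss-Cheese models that Rummel and Sumitomo sampled for $N\le6$. For supersymmetric stabilization we derive the exact positivity condition at finite volume. It reveals a collective tachyon that is absent from the leading large volume criterion. The probability is then either exactly one or $\exp[-\mathcal{C}N^{5/3}+O(N\ln N)]$, with an explicit $\mathcal{C}>0$. For the Large Volume Scenario (LVS) it is $\exp[-N\ln N+O(N)]$. Neither suppression is Gaussian, and at large $N$ the LVS has the higher probability, contrary to the trend at small $N$. We also include an uplift term. Every LVS minimum survives it, while a finite range of tachyon-free supersymmetric vacua does not.
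\end{abstract}

\tableofcontents

\section{Introduction}

A small positive vacuum energy is the simplest account of cosmic acceleration. In type IIB string theory it is usually sought in two steps. One first stabilizes the moduli in anti-de Sitter ($AdS$) space, supersymmetrically as in KKLT \cite{KKLT} or non-supersymmetrically as in the Large Volume Scenario (LVS) \cite{LVS}. One then adds an uplift to reach de Sitter ($dS$) space. Tachyons that are harmless in $AdS$ become instabilities in $dS$, so it matters how often an extremum is free of them when the number $N$ of moduli is large.

Random matrix models give one answer. For a Wigner Hessian the probability falls as $e^{-cN^2}$ \cite{AE,DM,CSST}. For supersymmetric vacua of random supergravity it is exactly Gaussian in $N$ \cite{BMMW}, and for $dS$ critical points it falls as $e^{-cN^p}$ with $p\gtrsim1.3$ \cite{MMW}. Later work has added decoupled supersymmetric sectors \cite{SO} and Calabi-Yau curvature data \cite{LMM} to these models.

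Rummel and Sumitomo \cite{RS} instead kept the KKLT and LVS potentials of a Swiss-Cheese compactification and randomized only their coefficients. Let $x_i$ be the exponent of the non-perturbative effect on the $i$-th small cycle. At leading order in the volume they found the stability conditions $x_i>1/4$ for the supersymmetric model and $x_i>1$ for the LVS. Their scans for $N\le6$ favored the supersymmetric model, and they expected this advantage to grow with $N$. They left open whether the suppression is Gaussian, and what an explicit uplift does.

Since then, a general formula for the potential has been given \cite{master}, over $80{,}000$ geometries with $h^{1,1}\le6$ have been searched for minima \cite{AHQS}, and candidate $dS$ vacua have been constructed numerically with as many as $347$ K\"ahler moduli \cite{MMNS,million}. To our knowledge, the large $N$ probability has not been determined for either model.

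In this paper we solve both models of \cite{RS} analytically, with the following results.
\begin{itemize}
\item The exact stability condition in the supersymmetric model is \eqref{exact}. Besides $x_i>1/4$ it contains a collective condition on all cycles, which already matters at $N=5$.
\item The supersymmetric probability obeys $\ln\Prob=-\mathcal{C}N^{5/3}+O(N\ln N)$, with $\mathcal{C}$ given in \eqref{susylaw}. For the cuts of \cite{RS} and large gauge rank, $\mathcal{C}\to2.284$.
\item The LVS probability obeys $\ln\Prob=-N\ln N+O(N)$. The ordering of the two models is therefore reversed at large $N$. The reversal also holds for the untruncated LVS potential, with a polynomial upper cutoff on the small cycles.
\item An anti-brane uplift raises the large volume threshold of the supersymmetric model from $1/4$ to $0.88$ or $0.98$, depending on warping. It removes no LVS minimum.
\end{itemize}

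Section \ref{sec:susy} treats the supersymmetric model and section \ref{sec:lvs} the LVS. Section \ref{sec:disc} discusses the scope of the results. The untruncated potential is derived in appendix \ref{app:pot}, and its extrema are counted in appendix \ref{app:full}.

\section{Supersymmetric stabilization with many K\"ahler moduli}\label{sec:susy}

The model is
\begin{equation}
K=-2\ln\Vol,\qquad \Vol=\sum_I\epsilon_I\gamma_I(T_I+\bar T_I)^{3/2},\qquad W=W_0+\sum_IA_Ie^{-a_IT_I}.
\label{model}
\end{equation}
Here $I=1,\dots,N$, while $i=2,\dots,N$ labels the $n=N-1$ small cycles. The signs are $\epsilon_1=1$ and $\epsilon_i=-1$. We write
\begin{equation}
t_I=\re T_I,\quad a_IT_I=x_I+i\theta_I,\quad u_I=A_Ie^{-a_IT_I},\quad w_I=\frac{\epsilon_I\gamma_I(2t_I)^{3/2}}{\Vol},
\end{equation}
so that $\sum_Iw_I=1$. The gradient of $K$ and the positive definite K\"ahler metric are
\begin{equation}
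p_I\equiv-\partial_{T_I}K=\frac{3w_I}{2t_I},\qquad g=\frac12pp^T-\diag\Big(\frac{p_I}{4t_I}\Big).
\label{metric}
\end{equation}
The conditions $D_IW=0$ read $\partial_IW=p_IW$, or
\begin{equation}
x_Iu_I=-\tfrac32w_IW.
\label{Fflat}
\end{equation}

\subsection{Exact positivity of Hessian}

Following \cite{RS}, we call an extremum stable if its Hessian is positive definite. We begin with the standard relation between scalar and fermion masses at a supersymmetric point \cite{DD,BMMW}, in a form adapted to \eqref{model}.

By \eqref{Fflat}, $\partial_I\partial_J\ln W=-M_{IJ}$, where $M$ is the real matrix
\begin{equation}
M=\diag(a_Ip_I)+pp^T.
\end{equation}
Let $G=K+\ln|W|^2$, and displace the fields by $\delta T=\sigma+i\tau$. To lowest order, $G_I=[(2g-M)\sigma-iM\tau]_I$ and $\delta G=\sigma^T(2g-M)\sigma+\tau^TM\tau$. Inserting these in $V=e^G(g^{IJ}G_I\bar G_J-3)$ gives
\begin{equation}
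\frac{V}{m_{3/2}^2}=-3+\sigma^T(M-2g)g^{-1}(M+g)\sigma+\tau^TMg^{-1}(M-3g)\tau+\cdots.
\label{quad}
\end{equation}
Each eigenvalue $\lambda$ of $g^{-1}M$ thus gives a saxion with $m^2/m_{3/2}^2=(\lambda+1)(\lambda-2)$ and an axion with $m^2/m_{3/2}^2=\lambda(\lambda-3)$. The extremum is stable if and only if no $\lambda$ lies in $[-1,3]$.

The eigenvalues can be located exactly, because $M-\lambda g$ is diagonal up to rank one:
\begin{equation}
M-\lambda g=\Delta(\lambda)+\Big(1-\frac\lambda2\Big)pp^T,\qquad \Delta(\lambda)=\diag\Big(\frac{p_I(4x_I+\lambda)}{4t_I}\Big).
\end{equation}
The matrix determinant lemma and $\sum_Iw_I=1$ give
\begin{equation}
\Theta(\lambda)\equiv\frac{\det(M-\lambda g)}{\det\Delta(\lambda)}=2\sum_Iw_I\,\frac{2x_I+3-\lambda}{4x_I+\lambda}.
\end{equation}
By Sylvester's law of inertia, the number of eigenvalues of $g^{-1}M$ below $\lambda$ equals the number of negative eigenvalues of $M-\lambda g$. We assume $x_1>1/4$ and apply this at three points.
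\begin{itemize}
\item At $\lambda=2$ the rank one term vanishes. Since $p_1>0>p_i$, there are $n$ eigenvalues below $2$ and one above. Stability means that the former lie below $-1$ and the latter above $3$.
\item At $\lambda=-1$ the rank one term is positive semidefinite. Hence $M+g$ can have $n$ negative eigenvalues only if $\Delta(-1)$ does, that is, only if all $x_i>1/4$. In that case interlacing gives $n-1$ negative eigenvalues and one positive eigenvalue. The remaining one is negative exactly when $\Theta(-1)>0$.
\item At $\lambda=3$ the rank one term is negative semidefinite, so $M-3g$ has at least $n$ negative eigenvalues. The remaining one is positive exactly when $\Theta(3)>0$.
\end{itemize}
For any $N$, $a_I$ and $\gamma_I$, a supersymmetric extremum with $x_1>1/4$ is therefore stable if and only if
\begin{equation}
\boxed{\;x_i>\frac14\ \text{ for all } i,\qquad \sum_Iw_I\frac{x_I+2}{4x_I-1}>0,\qquad \sum_Iw_I\frac{x_I}{4x_I+3}>0.\;}
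\label{exact}
\end{equation}
The last condition is automatic when $x_1\ge x_i$ for all $i$, since $x/(4x+3)$ is increasing. If $x_1\to\infty$ at fixed $N$ and $x_i$, then $w_i\to0$ and we recover the criterion of \cite{RS}. This limit is not uniform in $N$, because every small cycle contributes negatively to the second condition.

For $a_I=a$ and $\gamma_I=\gamma$, positivity of the volume implies $x_1>x_i$, and \eqref{exact} becomes
\begin{equation}
x_i>\frac14,\qquad \psi(x_1)>\sum_i\psi(x_i),\qquad \psi(x)\equiv x^{3/2}\Big(1+\frac{9}{4x-1}\Big).
\label{exacteq}
\end{equation}
For $N\ge3$ no assumption on $x_1$ is needed here: if $x_1\le1/4$, then $M+g$ has at most one negative eigenvalue.

As an example take $N=5$, $a=2\pi/54$ and $\gamma=\sqrt2/3$, as in \cite{RS}, with $x_1=4$ and $x_i=1/2$. This point has $\Vol\simeq221$, $t_i\simeq4.3$ and $W_0/A_1\simeq-0.033$. It passes the cuts of \cite{RS} and satisfies $x_i>1/4$. It nevertheless has a tachyon, since $\psi(4)=12.8$ is smaller than $4\psi(1/2)=10\sqrt2$.

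\subsection{Statistics at large $N$}

\subsubsection{Setup}

We use the ensemble of \cite{RS}. It has $a_I=a$ and $\gamma_I=\gamma$, with $y=W_0/A_1$ uniform on $[-2/(3e),0)$ and the $B_i=A_i/A_1$ independently uniform on $[-1,0)$. We allow any $0<a\le2\pi$, possibly depending on $N$. An extremum is admissible if
\begin{equation}
t_I>1,\qquad \Vol>\Vol_{\min},\qquad \sum_ix_i^{3/2}\le\eta\,x_1^{3/2}.
\label{cuts}
\end{equation}
The choice $\eta=1$ gives the cuts of \cite{RS}. A fixed $0<\eta<1$ limits the fraction of the volume that the small cycles may remove. The probability $\Prob_{\rm SUSY}$ is the fraction of admissible extrema that are stable.

Define
\begin{equation}
E(x)=\sqrt x\,e^x,\quad \phi(x)=x^{3/2}+\tfrac32x^{1/2},\quad z=E(x_1),\quad v=\sum_I\epsilon_Ix_I^{3/2},
\end{equation}
so that $\Vol=\gamma(2/a)^{3/2}v$. Then \eqref{Fflat} is equivalent to
\begin{equation}
B_i=-\frac{E(x_i)}{z},\qquad y=-\frac{2}{3z}\Big[\phi(x_1)-\sum_i\phi(x_i)\Big].
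\label{map}
\end{equation}

This map is one-to-one on the region $v>0$. To see it, vary $z$ at fixed $B_i$. Then $d\ln x_I/d\ln z=2/(2x_I+1)$, so each ratio $x_i/x_1<1$ increases, and $v>0$ holds on a single interval of $z$. Also $d\phi(x_I)/d\ln z=\frac32\sqrt{x_I}$, which gives $dy/dz=2v/(3z^2)>0$ on that interval.

The same derivative gives the Jacobian of \eqref{map}, and with it an exact formula for every $N\geq 3$:
\begin{equation}
\Prob_{\rm SUSY}=\frac{Z_\st}{Z_\all},\qquad Z=\int d^Nx\,J,\qquad J=\frac{2v}{3E(x_1)^{N+1}}\prod_IE'(x_I).
\label{Z}
\end{equation}
The integral $Z_\all$ runs over the points that obey \eqref{cuts} and $-2/(3e)\le y<0$. In $Z_\st$ we also impose \eqref{exacteq}.

\subsubsection{Probability}

The factor $E(x_1)^{-N}$ in $J$ makes $x_1$ as small as the constraints allow. We will show that the minimal value of $x_1^{3/2}$ per small cycle in the two integrals is asymptotically
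\begin{equation}
s_\all=\max\Big\{\phi(a),\frac{a^{3/2}}\eta\Big\},\qquad
s_\st=\min_{x\ge a,\ x>1/4}\max\Big\{\psi(x),\frac{x^{3/2}}\eta\Big\}.
\end{equation}
Below, $(Z,s)$ stands for either pair and $n\ge8$. Constants may depend on $\gamma$, $\Vol_{\min}$ and $\eta$, but not on $a$ or $N$.

\paragraph{The smallest $x_1$.}
For an admissible point, $y<0$ and \eqref{cuts} give $\phi(x_1)\ge ns_\all$. For a stable point we use
\begin{equation}
\frac{d\psi}{d(x^{3/2})}=1+\frac{3(4x-3)}{(4x-1)^2}.
\end{equation}
On $x>1/4$ this changes sign only at $x_*=(\sqrt{33}-1)/8\simeq0.593$, and it increases for $x<5/4$. So $\psi$ is minimal at $x_*$, and it is a convex function of $x^{3/2}$ on $(1/4,x_*]$.

Lowering each $x_i$ to $\min\{x_i,\max(a,x_*)\}$ increases neither $\psi(x_i)$ nor $x_i^{3/2}$. The lowered values either all equal $a$ or all lie in the convex range. Let $\bar x^{3/2}$ be the mean of their $3/2$ powers. Jensen's inequality, \eqref{exacteq} and \eqref{cuts} give $\psi(x_1)>n\psi(\bar x)$ and $\psi(x_1)>x_1^{3/2}\ge n\bar x^{3/2}/\eta$. Hence $\psi(x_1)\ge ns_\st$, and also $x_1>1$.

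Now $\phi(x)\le(x+2)^{3/2}$ for all $x>0$, and $\psi(x)\le(x+2)^{3/2}$ for $x\ge1$. In both integrals, therefore,
\begin{equation}
x_1\ge X\equiv(ns)^{2/3}-2.
\end{equation}

\paragraph{Upper bound.}
Suppose $X\ge1$. Then $J\le e^{-Nx_1}\prod_iE'(x_i)$. H\"older's inequality and $v>0$ give $\sum_ix_i\le n^{1/3}x_1$. Since $\int_0^\infty E'(x)e^{-2x}dx=\sqrt\pi$, the integral over the small cycles is at most $\pi^{n/2}e^{2n^{1/3}x_1}$. Thus
\begin{equation}
Z\le\pi^{n/2}e^{-(N-2n^{1/3})X}=\exp\big[-s^{2/3}N^{5/3}+O(N)\big].
\label{upper}
\end{equation}
If $X<1$, then $s^{2/3}N^{5/3}=O(N)$. The final bound in \eqref{upper} then follows from $Z\le1$, which holds because \eqref{map} is one-to-one.

\paragraph{Lower bound.}
Let $x_0=a$ for $Z_\all$, and let $x_0$ be the minimizer defining $s_\st$ for $Z_\st$. In the second case $x_0$ stays away from $1/4$, because $\psi(x_0)\le s_\st$ is bounded. Consider the box
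\begin{equation}
x_0<x_i<x_0+n^{-2},\qquad X'<x_1<X'+1,\qquad X'=(ns+C_0)^{2/3}.
\label{box}
\end{equation}
On it, $\sum_i\phi(x_i)$ and $\sum_ix_i^{3/2}/\eta$ are at most $ns+O(1)$. In the stable case this uses $\phi<\psi$ on $x>1/4$, and $\sum_i\psi(x_i)$ obeys the same bound.

For a large enough constant $C_0$, the box therefore satisfies \eqref{cuts}, $y<0$ and, when required, \eqref{exacteq}. It also has $v\ge3/2$ and $x_1\ge3$, and the latter gives $|y|\le(1+2x_1/3)e^{-x_1}<2/(3e)$. Using $E'\ge\max(1,E)$ we obtain
\begin{equation}
Z\ge n^{-2n}E(X'+1)^{-N}=\exp\big[-s^{2/3}N^{5/3}-O(N\ln N)\big].
\end{equation}

The two bounds match at leading order, so
\begin{equation}
\boxed{\;\ln\Prob_{\rm SUSY}=-\mathcal{C}\,N^{5/3}+O(N\ln N),\qquad \mathcal{C}=s_\st^{2/3}-s_\all^{2/3},\;}
\label{susylaw}
\end{equation}
uniformly in $0<a\le2\pi$. There are two regimes, separated by $\eta_c=(4a-1)/(4a+8)$.
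\begin{itemize}
\item If $\eta\le\eta_c$, then $x_i>a>1/4$ and $\psi(x_i)<x_i^{3/2}/\eta_c$. The cuts imply \eqref{exacteq}, so $\Prob_{\rm SUSY}=1$ at every $N$.
\item If $\eta>\eta_c$, then $\mathcal{C}>0$. Indeed, at the minimizer $\psi(x_0)>\phi(a)$. Moreover either $x_0>a$, or $x_0=a$ and $\psi(a)=a^{3/2}/\eta_c$. In both cases $s_\st>a^{3/2}/\eta$.
\end{itemize}

The maximal gauge ranks used in \cite{RS} have $a<1/4$, which lies in the second regime for every $\eta$. For $a\le1/4$, $s_\st$ is independent of $a$ and $s_\all$ increases with $a$. So $\mathcal{C}$ is bounded below by its positive value at $a=1/4$. For $\eta=1$ we find
\begin{equation}
\mathcal{C}=\psi(x_*)^{2/3}-\phi(a)^{2/3}\ \xrightarrow{\ a\to0\ }\ \psi(x_*)^{2/3}\simeq2.284.
\end{equation}
Even Euclidean D3-branes ($a=2\pi$), for which the criterion $x_i>1/4$ would give probability one, lie in the second regime when $\eta>\eta_c\simeq0.73$.

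\subsection{Effect of the uplift}\label{sec:upsusy}

We now add $D/\Vol^\alpha$ with $1\le\alpha\le2$. This covers the unwarped ($\alpha=2$) and warped ($\alpha=4/3$) anti-brane terms \cite{KKLT,KKLMMT}. The total potential is $\Vol^{-\alpha}(\Vol^\alpha V+D)$. A stable Minkowski vacuum is thus the same as a non-degenerate minimum of $\Vol^\alpha V$ with value $-D<0$. A slight increase of $D$ turns it into a $dS$ minimum.

In this subsection we work in the limit of \cite{RS}. Denote the supersymmetric solution by $\bar x_I$, and send $\bar x_1\to\infty$ at fixed $N$, $a_I$, $\gamma_I$ and $\bar x_i$. We set $W_0=1$ and $x_1=\bar x_1+\delta$, and measure the axions from their supersymmetric values. By appendix \ref{app:pot},
\begin{equation}
\Vol^2V=-\frac83\sum_I\frac{x_I^2|u_I|^2}{w_I}+4|S|^2+4\re(S\overline W),\qquad S=\sum_Ix_Iu_I.
\label{V0}
\end{equation}
The small parameters are $\kappa_i=(\gamma_i/\gamma_1)(a_1/a_i)^{3/2}\bar x_1^{-3/2}$. On compact sets of fields with $x_i>0$, \eqref{Fflat} gives
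\begin{equation}
x_1u_1\to-\tfrac32e^{-\delta-i\theta_1},\qquad \frac{w_i}{\kappa_i}\to-x_i^{3/2},\qquad \frac{u_i}{\kappa_i}\to\tfrac32E(\bar x_i)e^{-x_i-i\theta_i}.
\end{equation}

Up to a positive constant factor, $\Vol^\alpha V=F_0(\delta,\theta_1)+\sum_i\kappa_iF_i+O(\kappa^2)$, where $F_0$ and $F_i$ converge together with their derivatives. The limit of $F_0$ is $3e^{-2\delta}-6e^{-\delta}\cos\theta_1$. Its only critical point is a non-degenerate minimum at the origin, with value $-3$. We may therefore eliminate $\delta$ and $\theta_1$ by the implicit function theorem.

Expanding \eqref{V0} and the factor $\Vol^{\alpha-2}$, each small cycle contributes $3\alpha|w_i|+\frac83x_i^2|u_i|^2/|w_i|-(8x_i+6)\re u_i$ at first order. Up to a constant, and an error $o(\kappa)$ in two derivatives, the reduced potential is thus $3\sum_i\kappa_iU_i$, with
\begin{equation}
U_i=\alpha x_i^{3/2}+2E(\bar x_i)^2\sqrt{x_i}\,e^{-2x_i}-(4x_i+3)E(\bar x_i)e^{-x_i}\cos\theta_i.
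\end{equation}
Critical points with $\theta_i=\pi$ have a tachyonic axion. At $\theta_i=0$ the axion is massive, and
\begin{equation}
\partial_{x_i}U_i=\sqrt{x_i}\Big[\frac{3\alpha}2-(4x_i-1)\,r(r-1)\Big],\qquad r=\frac{E(\bar x_i)}{E(x_i)}.
\end{equation}
This is positive for $x_i\le1/4$. For $x_i>1/4$ it has the sign of $\Gamma(x_i)-E(\bar x_i)$, where
\begin{equation}
\Gamma(x)=\frac{1+R}{2}\,E(x),\qquad R=\sqrt{1+\frac{6\alpha}{4x-1}}.
\end{equation}
The function $\Gamma$ diverges at both ends of $(1/4,\infty)$, and
\begin{equation}
\frac{\Gamma'}{\Gamma}=\frac{2}{4x-1}\Big[\frac1R+2x-\frac12-\frac1{4x}\Big].
\end{equation}
The bracket is strictly increasing, so $\Gamma$ has a single critical point $x_c$. Define $\hat x$ by $E(\hat x)=\Gamma(x_c)$.

If all $\bar x_i>\hat x$, the larger roots of $\Gamma(x_i)=E(\bar x_i)$ form a non-degenerate minimum, and the uplift succeeds for all large $\bar x_1$. If some $\bar x_i<\hat x$, then $\partial_{x_i}U_i>0$ throughout and that cycle is driven to shrink. Any given compact range of the fields then contains no Minkowski minimum once $\bar x_1$ is large. The thresholds are
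\begin{equation}
\begin{array}{|c||c|c|}\hline
\alpha&4/3&2\\\hline
x_c&0.414&0.426\\\hline
\hat x&0.88&0.98\\\hline
\end{array}
\end{equation}
Vacua with $1/4<\min_i\bar x_i<\hat x$ are thus free of tachyons in $AdS$, but they do not survive the uplift.

\section{LVS with many K\"ahler moduli}\label{sec:lvs}

The second model has $K=-2\ln(\Vol+\xi/2)$ and $A_1=0$. The axion $\theta_1$ is then flat, and we omit it as in \cite{RS}. With $c_i=A_i/W_0$ and $k_I=6\sqrt2\,\gamma_I/a_I^{3/2}$, the large volume potential used there is
\begin{equation}
\frac{V}{W_0^2}=\sum_i\Big[\frac{8c_i^2\sqrt{x_i}\,e^{-2x_i}}{k_i\Vol}+\frac{4c_ix_ie^{-x_i}\cos\theta_i}{\Vol^2}\Big]+\frac{3\xi}{4\Vol^3}.
\label{VLVS}
\end{equation}
We set $\theta_i=0$ and allow both signs of $c_i$. Define
\begin{equation}
f(x)=\frac{e^x\sqrt x\,(x-1)}{4x-1},\qquad q(x)=\frac{x^{5/2}(x-1)}{(4x-1)^2},\qquad \mu(x)=\frac{q}{f}=\frac{x^2e^{-x}}{4x-1}.
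\end{equation}
The extremal conditions of \cite{RS} become
\begin{equation}
f(x_i)=-\frac{c_i\Vol}{k_i},\qquad \xi=H\equiv\frac{32}3\sum_ik_iq(x_i)=-\frac{32}3\Vol\sum_ic_i\mu(x_i).
\label{ext}
\end{equation}
We will need the derivatives
\begin{equation}
f'=\frac{e^x(8x^3-6x^2+3x+1)}{2\sqrt x\,(4x-1)^2}>0,\qquad q'=\frac{x^{3/2}(12x^2-11x+5)}{2(4x-1)^3}.
\end{equation}
The function $f$ maps the inner branch $(0,1/4)$ and the outer branch $(1,\infty)$ onto the positive axis. It maps the middle branch $(1/4,1)$ onto the negative axis. Once a branch is chosen for each cycle, the $x_i$ and $H$ are functions of $\Vol$ alone. On every branch $|q(x_i)|$ increases with $\Vol$ from $0$ to $\infty$, and $q$ is positive only on the outer branch.

\subsection{Positivity of Hessian with and without uplift}\label{sec:hesslvs}

Uplifts of the LVS have been studied in, for example, \cite{CQS,dAGHQ,Junghans}. For \eqref{VLVS} one can treat every $N$ at once, without expanding in $1/x_i$. As in section \ref{sec:upsusy} we look for minima of $\Vol^\alpha V$. We now take $0\le\alpha\le2$, where $\alpha=0$ is the $AdS$ problem.

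At fixed $\Vol$, the Hessian of $V$ in $(x_i,\theta_i)$ is diagonal, with entries
\begin{equation}
\frac{\partial_{x_i}^2V}{W_0^2}=\frac{4k_i}{\Vol^3}(x_i-1)e^{-x_i}f'(x_i),\qquad
\frac{\partial_{\theta_i}^2V}{W_0^2}=\frac{4k_i}{\Vol^3}x_ie^{-x_i}f(x_i).
\label{diagH}
\end{equation}
For any $\alpha$, stability thus requires all $x_i>1$, which is the condition of \cite{RS}. After the $x_i$ are eliminated on the outer branch,
\begin{equation}
\begin{split}
\frac{d(\Vol^\alpha V)}{d\Vol}&=\frac{3(3-\alpha)}4W_0^2\,\Vol^{\alpha-4}(H_\alpha-\xi),\\
H_\alpha&=\frac{32}3\sum_ik_iq(x_i)\Big(1-\frac{\alpha}{(6-2\alpha)x_i}\Big).
\end{split}
\label{Halpha}
\end{equation}
For $\alpha\le2$, $H_\alpha$ grows from $0$ to $\infty$ with positive derivative. There is no critical point if $\xi\le0$. If $\xi>0$ there is exactly one, and it is a non-degenerate minimum. Its value is negative, since $\Vol^\alpha V$ afterwards increases to zero.

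A stable $AdS$ vacuum and a stable uplifted vacuum therefore exist under the same condition, namely $\xi>0$ and all $c_i<0$. Each is unique. Since $H_\alpha\le H$, the uplift only increases $\Vol$ and the $x_i$.

\subsection{Statistics at large $N$}

\subsubsection{Setup}

As in \cite{RS}, $W_0$ and the $A_i$ are independent and uniform on a symmetric interval, which we scale to $[-1,1]$. We take $a_i=a$ and $\gamma_i=\gamma$, with the cuts $t_i>1$, $\Vol>\Vol_{\min}$ and $\Vol>|\xi|/2$.

Two choices are needed to continue this ensemble to large $N$. First, we assume $N^{-\nu}\le a\le1/4$ for some fixed $\nu>0$. This allows gauge ranks from $26$ up to any power of $N$. The common value $k$ of the $k_i$ is then bounded below and grows at most polynomially.

Second, the range $h^{2,1}\le300$ of \cite{RS} would force $\xi<0$ for $N>300$. We instead hold the distribution of $\xi$ fixed. It may have any bounded density on an interval $[-\Xi,\Xi]$, provided $\xi>\xi_0$ has positive probability for some $\xi_0>0$.

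The probability is $\Prob_{\rm LVS}=\mathcal{N}_\st/\mathcal{N}_\all$, the ratio of the expected numbers of stable and of all admissible non-degenerate extrema. Below, $C$ denotes positive constants independent of $N$.

\subsubsection{Probability}

\paragraph{Stable extrema.}
At a stable point every term of $H$ is positive. Then $H\le\Xi$ bounds the $x_i$ above, and so bounds $\mu(x_i)$ below. From \eqref{ext} and $\Vol>\xi/2$ we get $\sum_i|A_i|\le\sum_i|c_i|\le C$. This event has probability at most $C^n/n!$.

Conversely, suppose $W_0>1/2$, $\xi>\xi_0$, all $A_i<0$ and $\sum_i|A_i|<\delta_0$. A stable point exists by section \ref{sec:hesslvs}. Since $\mu$ is bounded on the outer branch, it has $\Vol\ge\xi/(C\delta_0)$. It is therefore admissible for a small fixed $\delta_0$. This event has probability $(\delta_0/2)^n/(C\,n!)$. Hence
\begin{equation}
\ln\mathcal{N}_\st=-N\ln N+O(N).
\end{equation}

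\paragraph{All extrema, lower bound.}
With probability $4^{-N}$ we have $W_0,A_2\in[1/2,1]$ and $A_i\in[-1,-1/2]$ for $i\ge3$. Put $x_2$ on the middle branch and the other cycles on the outer branch. Then all $t_i>1$.

At $\Vol_0=\max(\Vol_{\min},\Xi)$ the $|f(x_i)|$ are bounded. So $\mu(x_2)\le C$ and $\mu(x_i)\ge1/C$ for $i\ge3$, which gives $H(\Vol_0)>\Xi$ for large $N$. As $\Vol\to\infty$, $-q(x_2)$ grows like $\Vol^2$ and the other terms like $(\ln\Vol)^{3/2}$, so $H\to-\infty$. Thus $H=\xi$ has an admissible solution, which is non-degenerate for almost every $\xi$. We conclude that $\mathcal{N}_\all\ge4^{-N}$.

\paragraph{All extrema, upper bound.}
There are at most $3^n$ choices of branches. The purely outer choice gives at most one extremum, so fix a choice with some $x_j<1$.

Collect the positive and negative terms as $H=H_+-H_-$. Both $H_\pm$ start at zero and are non-decreasing in $\Vol$. From the explicit functions,
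\begin{equation}
q\le Cf^{1/2}\quad(x>1),\qquad -q\ge f^2/C\quad(x<1,\ |f|\ge1).
\label{qf}
\end{equation}
Let $\Vol_*$ be the largest volume at which $H\ge-\Xi$. The number of solutions of $H=\xi$, integrated over $|\xi|\le\Xi$, is at most the total variation of $H$ on $(0,\Vol_*]$. This variation is at most $2H_+(\Vol_*)+\Xi$.

At $\Vol_*$ put $F=\max(1,|f(x_j)|)/|A_j|$. By \eqref{ext} every $|f(x_i)|\le F$, so $H_+\le CknF^{1/2}$. Combining $H_-\le H_++\Xi$ with \eqref{qf} gives $A_j^2F^2\le CnF^{1/2}$. Therefore
\begin{equation}
H_+(\Vol_*)\le Ckn^{4/3}|A_j|^{-2/3}.
\end{equation}
The last factor has finite mean, so $\mathcal{N}_\all\le C\,3^nkn^{4/3}$.

Together these estimates give $\ln\mathcal{N}_\all=O(N)$, and
\begin{equation}
\boxed{\;\ln\Prob_{\rm LVS}=-N\ln N+O(N).\;}
\label{lvslaw}
\end{equation}
If $\xi$ is multiplied by a positive power of $N$, the lower bound on $\mathcal{N}_\st$ is unchanged, and the upper bound on $\mathcal{N}_\all$ gains only a polynomial factor. So \eqref{lvslaw} remains true as a lower bound when the Euler number grows with $N$.

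\subsubsection{Comparison of the two models}

For $N^{-\nu}\le a\le1/4$, \eqref{susylaw} and \eqref{lvslaw} give
\begin{equation}
\frac{\Prob_{\rm SUSY}}{\Prob_{\rm LVS}}=\exp\big[-\mathcal{C}N^{5/3}+O(N\ln N)\big]\longrightarrow0.
\label{ratio}
\end{equation}
One might suspect that this is an artifact of the truncation \eqref{VLVS}, which drops $O(N^2)$ cross terms. In appendix \ref{app:full} we keep all of them, impose \eqref{cuts} with any fixed $\eta$, and add a cutoff $x_i\le N^\nu$. We find
\begin{equation}
\Prob_{\rm LVS}^{\rm full}\ge e^{-O(N\ln N)}.
\label{fullbound}
\end{equation}
The extra cutoff does not affect \eqref{susylaw}, because the boxes \eqref{box} respect it. So \eqref{ratio} also holds when neither potential is truncated.

\section{Discussions}\label{sec:disc}

We have found the exact stability condition of the supersymmetric Swiss-Cheese model and the large $N$ probability of stability in both models of \cite{RS}. In each case the suppression is weaker than Gaussian, and the advantage of supersymmetric stabilization at small $N$ does not persist.

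The two exponents have simple origins. In the supersymmetric model the large cycle must contain $N$ holes, so $x_1\sim N^{2/3}$. Each of $N$ parameters must then be as small as $e^{-x_1}$, which costs $e^{-Nx_1}$. Stability raises the required $x_1$ by an amount of order $N^{2/3}$. In the LVS, stability makes all $n$ contributions to $\xi$ positive. This confines the parameters to a simplex, whose volume scales as $1/n!$.

These results concern the stated effective theories and ensembles. Like \cite{RS}, we have neglected loop corrections and higher instantons, and the latter can matter at $x_i=O(1)$. We have not imposed the K\"ahler cone of a particular threefold. A distribution that favors exponentially small $W_0/A_1$ and $A_i/A_1$ could change \eqref{susylaw}, although \eqref{exact} would be unaffected. Our error terms do not locate the value of $N$ at which the two probabilities cross.

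The LVS uplift was treated at every $N$, but the supersymmetric uplift only at fixed $N$ and large volume. Thus \eqref{susylaw} refers to the $AdS$ Hessian, as does the probability in \cite{RS}. The corresponding constant after uplifting remains to be found.

\appendix

\section{The untruncated potential}\label{app:pot}

Let $K=-2\ln Y$ with $Y=\Vol+\xi/2$ and constant $\xi$. A formula for general geometries, which also includes mixing with the dilaton, is given in \cite{master}.

The metric keeps the form \eqref{metric}, now with $p_I=3\epsilon_I\gamma_I(2t_I)^{1/2}/Y$. Put $\beta=4\sum_It_Ip_I=6-3\xi/Y$. Then
\begin{equation}
g^{-1}=-\diag\Big(\frac{4t_I}{p_I}\Big)+\frac{16\,tt^T}{\beta-2}.
\end{equation}
With $D_IW=-a_Iu_I-p_IW$ and $S=\sum_Ix_Iu_I$, we get
\begin{equation}
Y^2V=YQ-8\re(S\overline W)-(\beta+3)|W|^2+\frac{|4S+\beta W|^2}{\beta-2},
\end{equation}
where $Q=-8\sum_I\epsilon_I\sqrt{x_I}\,|u_I|^2/k_I$. Collecting terms,
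\begin{equation}
V=\frac QY+\frac{4|S|^2+4\re(S\overline W)+3\xi|W|^2/(4Y)}{Y(Y-3\xi/4)}.
\label{Vfull}
\end{equation}
At $\xi=0$ this is \eqref{V0}. For $A_1=0$ its leading large volume terms are \eqref{VLVS}.

\section{Extrema of the untruncated LVS potential}\label{app:full}

We prove \eqref{fullbound} for the potential \eqref{Vfull} with $A_1=0$, again counting non-degenerate extrema at $\theta_i=0$. The cut $\Vol>|\xi|/2$ keeps all denominators positive.

\paragraph{Upper bound on all extrema.}
Averaging over coefficients can greatly improve worst-case bounds on the number of real solutions, as is known for random fewnomials \cite{BET}. Here it reduces the count to B\'ezout's theorem.

Fix $W_0$ and $\xi$, and use the real variables $\rho_i=\sqrt{x_i}$, $u_i$ and $Y$. At fixed $A_i$ we have $\partial_{x_i}=(2\rho_i)^{-1}\partial_{\rho_i}-u_i\partial_{u_i}$. After clearing denominators, the extremal conditions are $n+1$ polynomial equations in these $2n+1$ variables. Their degrees are at most an absolute constant $d$.

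The non-degenerate extrema form an $n$-dimensional manifold, on which the $A_i=u_ie^{x_i}$ are local coordinates. By the area formula their expected number is
\begin{equation}
2^{-n}\int\Big|\bigwedge_idA_i\Big|=2^{-n}\int\Big|\bigwedge_i\big(e^{x_i}du_i+A_i\,dx_i\big)\Big|.
\end{equation}
The integral runs over the admissible part with $|A_i|\le1$. There $x_i\le L\equiv N^\nu$, $|u_i|\le1$ and $e^{x_i}\le\min(e^L,1/|u_i|)$.

Expand the product into $2^n$ terms. Each term selects one coordinate, $u_i$ or $x_i$, for every $i$. Fixing the selected coordinates adds $n$ linear equations in $(\rho,u)$. By B\'ezout's theorem the projection onto them has at most $d^{n+1}$ regular preimages over any point. A second use of the area formula gives
\begin{equation}
\mathcal{N}_\all\le\frac{d^{n+1}}{2^n}\Big[\int_{-1}^1\min\Big(e^L,\frac1{|u|}\Big)du+L\Big]^n
=d^{n+1}\Big(1+\frac{3L}2\Big)^n=e^{O(N\ln N)}.
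\label{bezout}
\end{equation}

\paragraph{Lower bound on stable extrema.}
Let $\varepsilon=N^{-\ell}$, with $\ell$ to be fixed below. Consider the event $W_0>1/2$, $\xi>\xi_0$ and $-c_i/\varepsilon\in[1,2]$ for all $i$. Its probability is at least $(\varepsilon/4)^n/C$.

Put $\hat Y=\varepsilon Y$, $\hat u_i=u_i/(\varepsilon W_0)$ and $\hat W=1+\varepsilon\sum_i\hat u_i$, and build $\hat Q$ and $\hat S$ from the $\hat u_i$. Then
\begin{equation}
\frac{V}{\varepsilon^3W_0^2}=\frac{\hat Q}{\hat Y}+\frac{4\varepsilon|\hat S|^2+4\re(\hat S\hat W^*)+3\xi|\hat W|^2/(4\hat Y)}{\hat Y(\hat Y-3\varepsilon\xi/4)}.
\label{scaled}
\end{equation}
If the explicit $\varepsilon$ on the right and in $\hat W$ is set to zero, this is \eqref{VLVS} with $\Vol\to\hat Y$ and $c_i\to c_i/\varepsilon$. That potential has a minimum with bounded $x_i>1$.

Write $\asymp$ for equality up to factors bounded above and below. By \eqref{ext}, the minimum has $\hat Y\asymp1/n$ and $x_i-1\asymp1/(nk)$. It also has $\hat YH'\asymp1$, because
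\begin{equation}
\frac{d\ln q}{d\ln f}=\frac{12x^2-11x+5}{8x^3-6x^2+3x+1}\asymp1.
\end{equation}
The entries \eqref{diagH} are thus bounded below by a fixed power of $N$. So is their Schur complement, which equals $9H'/(4\hat Y^4)$ by \eqref{Halpha}.

The derivatives of \eqref{scaled} up to third order, in the fields and in $\varepsilon$, are bounded above by a fixed power of $N$ within a distance $1/(Cn)$ of this point. None of these powers depends on $\ell$. Hence there is a constant $b$, independent of $\ell$, with two properties for all $\varepsilon\le N^{-b}$:
\begin{itemize}
\item The Hessian of \eqref{scaled} exceeds $N^{-b}$ on the ball of radius $N^{-b}$ around the unperturbed minimum.
\item The gradient at the center of this ball is at most $\varepsilon N^b$.
\end{itemize}
For $\ell>3b$ the gradient points outward on the boundary, so the ball contains a non-degenerate minimum. This minimum is unique by convexity, and the symmetry $\theta\to-\theta$ places it at $\theta_i=0$.

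It has $\Vol\asymp N^{\ell-1}$ and $x_i=1+o(1)$, while the small cycles remove a volume $O(nk)$. All cuts hold if $\ell$ is a large enough constant. Therefore $\mathcal{N}_\st\ge e^{-O(N\ln N)}$, which together with \eqref{bezout} proves \eqref{fullbound}.

\end{document}
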